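\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\LogSch}{\mathbf{LogSch}}
\newcommand{\Sch}{\mathbf{Sch}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\cO}{\mathcal O}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}

\begin{document}

\title[Uniqueness of minimal logarithmic morphisms]{A short proof of the uniqueness of minimal logarithmic morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
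Wise's uniqueness theorem says that, for suitable domains, a minimal morphism of logarithmic schemes is determined by its underlying morphism and its type. We prove it without computing minimal monoids: two morphisms of the same type are induced from a third, whose base monoid lies in the product of theirs. The argument also shows that the moduli space is unramified over the space of underlying morphisms, and it identifies exactly which domains have the uniqueness property.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The moduli spaces of stable logarithmic maps are due to Chen~\cite{Chen}, Abramovich and Chen~\cite{AC}, and Gross and Siebert~\cite{GS}. Wise~\cite{minimal} later allowed arbitrary targets and domains of any dimension. It is natural to ask how much is lost when the logarithmic data are forgotten. Finiteness of the forgetful map was proved for targets of rank one in \cite[Proposition~3.7.5]{Chen} and for generalized Deligne--Faltings targets in~\cite{AC}. In \cite[Theorem~1.1]{Wise}, Wise traced this finiteness to a uniqueness statement valid for all targets, which has since been used to count logarithmic maps~\cite{CK}. We give a short proof of his theorem in the following stronger form.

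\begin{theorem} \label{thm:main}
Let $X$ and $Y$ be fine logarithmic schemes over a fine logarithmic scheme $S$, where $X \to S$ is proper and integral and has reduced geometric fibers. Suppose that $X/S$ has trivial relative characteristic monoid, or is logarithmically smooth, or, more generally, satisfies the following condition:
\begin{itemize}
\item[$(\ast)$] on each geometric fiber, every germ of $M_X$ that maps to zero in the structure sheaf is divisible by a nonunit of $M_S$.
\end{itemize}
Let $\mathscr T$ be the space of types (Definition~\ref{def:type}). Then in
\begin{equation*}
\ul{\Hom}_{\LogSch/S}(X,Y) \longrightarrow \mathscr T \longrightarrow \Hom_{\Sch/\ul S}(\ul X, \ul Y)
\end{equation*}
the first arrow is a monomorphism and the second is \'etale.
\end{theorem}

As in~\cite{Wise}, the statement presupposes that the space on the left exists. That is, the functor $\Hom_{\LogSch/S}(X,Y)$ is representable, relative to the functor on the right, by fine logarithmic algebraic spaces locally of finite presentation. By \cite[Theorem~1.1]{minimal} this holds whenever $X$ is also flat and finitely presented over $S$. We use nothing about how the space is constructed.

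\begin{corollary} \label{cor:curves}
Let $Y \to S$ be a morphism of fine, saturated logarithmic schemes. A stable map to $\ul Y$ over a geometric point of $\ul S$ underlies only finitely many minimal stable logarithmic maps of each type.
\end{corollary}

\begin{proof}
Give the point the sum of the logarithmic structure from $S$ and the canonical one attached to the curve \cite[Appendix~A]{GS}. The curve is logarithmically smooth and integral over this base, so the fiber of the space in Theorem~\ref{thm:main} over the given map has at most one point of each type. The maps to be counted are points of the saturation of that fiber, and saturation is a finite morphism.
\end{proof}

Together with the properness results of~\cite{ACMW}, this gives finiteness over the moduli space of stable maps, as in \cite[Corollary~1.2]{Wise}.

The proof in~\cite{Wise} builds the minimal monoid by means of a left adjoint to the pullback of \'etale sheaves. It then argues that no sharpening is needed, and compares a torsor of morphisms with a group of automorphisms. None of these steps occurs here. Given two maps of the same type over base monoids $N_1$ and $N_2$, we write the two pullbacks of each local section as $bn_1$ and $bn_2$, with the same $b \in M_X$. The pairs $(n_1,n_2)$ generate a logarithmic structure inside $N_1 \times N_2$, over which there is a map inducing both of the given ones. The two maps therefore define the same point of the moduli space.

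Theorem~\ref{thm:main} contains \cite[Theorem~1.1]{Wise} as stated. The body of that paper makes two stronger claims, and both need correction.

First, \cite[Theorem~2.2]{Wise} asks only that the relative characteristic monoid be trivial on a dense open set. \emph{Uniqueness is false in that generality}, even when $\ul X = \mathbf P^1$ (Example~\ref{ex:punctured}). In its place, Theorem~\ref{thm:sharp} shows that a slight weakening of~$(\ast)$ is necessary and sufficient. Thus we prove uniqueness for every proper, reduced, integral domain for which it holds with arbitrary target. Logarithmic curves are among these.

Second, the proof of \cite[Theorem~2.1]{Wise} claims that $\mathscr T$ is always relatively representable, which is not so (see the remark in Section~\ref{sec:types}). We therefore use \emph{\'etale} in its sense for functors: formally \'etale and locally of finite presentation. This is the usual notion whenever $\mathscr T$ is representable. When the relative characteristic monoid is trivial, the second arrow of Theorem~\ref{thm:main} is an isomorphism.

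\subsection*{Conventions and notation}

Underlines denote underlying schemes or spaces, and $\ol M = M/\cO^\ast$. Monoids are written multiplicatively, and the structure map of every logarithmic structure is called $\alpha$. Sheaves are \'etale sheaves, germs are taken at geometric points, and geometric points are spectra of algebraically closed fields. References to~\cite{Wise} are to the arXiv text of January 2016; we have not compared it with the journal version.

\subsection*{Acknowledgements}

The elimination of $Y$ in Section~\ref{sec:reduction} and the definition of types, which goes back to~\cite{GS}, are taken from~\cite{Wise}. Lemma~\ref{lem:units} is a variant of \cite[Theorem~8.1]{Wise}, and the idea of testing units on valuation rings is Wise's. Factoring sections by means of Kato's integrality criterion also appears in \cite[Section~3.1]{minimal}.

\section{Reduction to a geometric fiber}
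\label{sec:reduction}

The first two alternatives in Theorem~\ref{thm:main} imply~$(\ast)$, as we check in Section~\ref{sec:domains}. The conclusions can be tested after base change to a scheme over $\Hom_{\Sch/\ul S}(\ul X,\ul Y)$. So we fix $f : \ul X \to \ul Y$, put $M = f^\ast M_Y$, and write $\pi : X \to S$ for the projection. Let $H$ be the logarithmic space over $S$ that parameterizes morphisms with underlying map $f$.

For a morphism $M_S \to N$ of fine logarithmic structures on $\ul S$, let $N_X$ be the logarithmic structure of $X \times_S (\ul S,N)$. An $S$-morphism $(\ul S,N) \to H$ is the same thing as a morphism of logarithmic structures $\varphi : M \to N_X$ under $\pi^\ast M_S$. We call $(N,\varphi)$ a \emph{lift}. It \emph{dominates} a lift $(N',\varphi')$ if some morphism of logarithmic structures $N \to N'$ under $M_S$ carries $\varphi$ to $\varphi'$.

Each lift has an underlying section of $\ul H \to \ul S$, which it shares with every lift it dominates. Conversely, a section $h$ underlies a lift with $N = h^\ast M_H$, and this \emph{minimal} lift dominates all the others over $h$. Hence:
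\begin{equation} \label{eqn:same}
\text{two lifts have the same section if and only if some lift dominates both.}
\end{equation}

We will prove two statements.

\begin{theorem} \label{thm:types}
The functor $\mathscr T$ is \'etale over $\ul S$.
\end{theorem}

\begin{theorem} \label{thm:common}
Let $\ul S = \Spec k$ with $k$ algebraically closed. Suppose that $X$ is reduced, is proper and integral over $S$, and satisfies~$(\ast)$. Let $A$ be $k$ or $k[\epsilon]/(\epsilon^2)$, and pull $S$, $X$ and $M$ back to $A$. Then any two lifts of the same type are dominated by a common lift.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The second arrow is \'etale by Theorem~\ref{thm:types}. By~\eqref{eqn:same} and the case $A = k$ of Theorem~\ref{thm:common}, the map $\ul H \to \mathscr T$ is injective on geometric points. This is the injectivity asserted in~\cite{Wise}.

A tangent vector to a geometric fiber of $\ul H \to \ul S$ has the same type as the zero vector at its base point, because $\mathscr T$ is \'etale. By the case $A = k[\epsilon]/(\epsilon^2)$, it is zero. So $\ul H$ is unramified over $\ul S$, and its diagonal is an open immersion. Two maps from a scheme to $\ul H$ that agree in $\mathscr T$ therefore agree on an open subscheme containing every point. Thus they are equal.
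\end{proof}

\section{Types}
\label{sec:types}

Put $F = \ol M^\gp / \pi^\ast \ol M_S^\gp$ and $G = \ol M_X^\gp / \pi^\ast \ol M_S^\gp$.

\begin{definition}[{\cite[Definition~3.1]{Wise}}] \label{def:type}
A \emph{type} over an $\ul S$-scheme $\ul T$ is a homomorphism from the pullback of $F$ to the pullback of $G$ on $\ul X \times_{\ul S} \ul T$. These form the set $\mathscr T(\ul T)$.
\end{definition}

The type of a lift $(N,\varphi)$ is the map $F \to \ol N_X^\gp/\pi^\ast \ol N^\gp = G$ induced by $\varphi$. It is compatible with base change and domination, so it defines a map $\ul H \to \mathscr T$.

\begin{proof}[Proof of Theorem~\ref{thm:types}]
A nilpotent thickening of $\ul T$ does not change the \'etale site of $\ul X \times_{\ul S} \ul T$ \cite[VIII.1.1]{SGA4}, so $\mathscr T$ is formally \'etale.

For finite presentation we may take $\ul S$ affine. Charts show that $F$ is constructible. It is therefore the cokernel of a map $\mathbf Z_V \to \mathbf Z_U$ between the free abelian sheaves on finitely presented \'etale $\ul X$-schemes \cite[IX.2.7]{SGA4}. Thus
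\begin{equation*}
\mathscr T(\ul T) = \ker\bigl( \Gamma(U \times_{\ul S} \ul T, G) \to \Gamma(V \times_{\ul S} \ul T, G) \bigr).
\end{equation*}
As $U$ and $V$ are quasicompact and quasiseparated, both terms carry cofiltered limits of affine schemes $\ul T$ to colimits \cite[VII.5]{SGA4}. So does the kernel.
\end{proof}

\begin{remark}
Let $S = \Spec k[[s]]$ with the trivial logarithmic structure and let $\ul X = \mathbf P^1_S$ with coordinate $z$. Let $M_X$ and $M$ be the divisorial structures of $z = 0$ and $z = s$. Then $\mathscr T(\ul S) = 0$, while the types over the closed point form $\mathbf Z$. By Hensel's lemma, $\mathscr T$ is not represented by an \'etale algebraic space.
\end{remark}

\section{Units}
\label{sec:units}

This section and the next take place in the setting of Theorem~\ref{thm:common}. Thus $\ul X = X_0 \times_k \Spec A$ with $X_0$ reduced and proper over $k$. We identify the \'etale sites of $\ul X$ and $X_0$, so that $\cO_X = \cO_{X_0} \otimes_k A$. A reader who wants only injectivity on points may take $A = k$.

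\begin{lemma} \label{lem:units}
Every homomorphism of sheaves $\theta : \ol M \to \cO_X^\ast / A^\ast$ is trivial.
\end{lemma}

\begin{proof}
Let $m$ be a section of $\ol M$ over a connected affine \'etale $V \to X_0$, small enough that $\theta(m)$ is represented by a unit $v \in \cO(V) \otimes_k A$. We must show that $v \in A$. Since $V$ is reduced and connected, it suffices to show that $v(\eta) \in A$ for every geometric point $\eta : \Spec K \to V$. Now $k$ is integrally closed in $K$, so it is the intersection of the valuation rings $R$ of $K$ that contain it. Hence it suffices to show that $v(\eta) \in R \otimes_k A$ for each such $R$.

By properness, $\eta$ extends to a map $\Spec R \to X_0$. The image of the closed point has an \'etale neighborhood $W$ on which $\ol M$ is generated by finitely many sections $m_j$ and each $\theta(m_j)$ is represented by a unit $v_j$. The map lifts to $W$, because a valuation ring of an algebraically closed field is strictly henselian. Writing $m = \prod m_j^{a_j}$ in the stalk at $\eta$, we get
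\begin{equation*}
v(\eta) \in A^\ast \cdot \prod v_j(\eta)^{a_j} \subset R \otimes_k A. \qedhere
\end{equation*}
\end{proof}

\section{Construction of a common lift}
\label{sec:common}

A logarithmic structure on $\Spec A$ is given by a single monoid, which we also view as a constant sheaf on $X$. Write $P$ for the monoid $M_S$. It is pulled back from $k$, so $\alpha$ vanishes on its nonunits. The sheaf $N_X$ is the pushout of $M_X \leftarrow P \to N$, so its germs are products $bn$ with $b \in M_X$ and $n \in N$.

We use three standard consequences of the integrality of $\pi$ \cite[(4.1)]{Kato}. The map $\pi^\ast M_S \to M_X$ is injective, the sheaf $N_X$ is integral, and for germs $b_1, b_2$ of $M_X$,
\begin{equation} \label{eqn:kato}
b_1/b_2 \in P^\gp \quad \Longrightarrow \quad b_1, b_2 \in bP \ \text{ for some germ $b$ of $M_X$.}
\end{equation}
Put $C = M_X^\gp / P^\gp$. The injectivity gives exact sequences
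\begin{equation} \label{eqn:exact}
1 \to N^\gp \to N_X^\gp \to C \to 1, \qquad\qquad 1 \to \cO_X^\ast/A^\ast \to C \to G \to 1 .
\end{equation}

Fix lifts $(N_1,\varphi_1)$ and $(N_2,\varphi_2)$ of the same type. A \emph{factorization} of a germ $m$ of $M$ is a triple $(b,n_1,n_2)$, with $b$ a germ of $M_X$ and $n_i \in N_i$, such that
\begin{equation*}
\varphi_1(m) = bn_1 \qquad\text{and}\qquad \varphi_2(m) = bn_2 .
\end{equation*}
It is \emph{balanced} if $\alpha(n_1) = \alpha(n_2)$.

\begin{lemma} \label{lem:balanced}
Every germ $m$ of $M$ has a balanced factorization.
\end{lemma}

\begin{proof}
The maps $\varphi_i$ induce two homomorphisms $M \to C$. They agree on $\cO_X^\ast$, and they agree after projection to $G$ because the types are equal. Their ratio is thus a homomorphism $\ol M \to \cO_X^\ast/A^\ast$, which is trivial by Lemma~\ref{lem:units}. So if we write $\varphi_i(m) = b_i n_i'$, then $b_1/b_2 \in P^\gp$. By~\eqref{eqn:kato} we have $b_i = bp_i$ with $p_i \in P$, and putting $n_i = p_in_i'$ gives a factorization $(b,n_1,n_2)$.

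Applying $\alpha$, we find
\begin{equation*}
\alpha(b)\,\alpha(n_1) = \alpha(m) = \alpha(b)\,\alpha(n_2).
\end{equation*}
If the factorization is unbalanced, then $\alpha(b)$ is killed by a nonzero element of $A$, so it vanishes on $X_0$. By~$(\ast)$ we have $b = b'p$ for a nonunit $p \in P$. Since $\alpha(p) = 0$, the factorization $(b',pn_1,pn_2)$ is balanced.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:common}]
Cover $X$ by finitely many \'etale neighborhoods, on each of which $M$ is generated by the units and finitely many sections with balanced factorizations $(b,n_1,n_2)$. Let
\begin{equation*}
N \subset N_1 \times N_2
\end{equation*}
be the submonoid generated by the image of $P$ and these finitely many pairs $(n_1,n_2)$. The structure maps of $N_1$ and $N_2$ agree on $N$ and define $\alpha : N \to A$. The preimage of $A^\ast$ is the diagonal copy of $A^\ast$, so $N$ is a logarithmic structure. It is fine because it is integral and $\ol N$ is finitely generated.

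The map $N_X \to N_{1,X} \times N_{2,X}$ is injective. Indeed, this can be checked on associated groups. By~\eqref{eqn:exact}, a germ in the kernel lies in $N^\gp$, and $N^\gp$ embeds in $N_1^\gp \times N_2^\gp$.

By the choice of $N$, the map $(\varphi_1,\varphi_2) : M \to N_{1,X} \times N_{2,X}$ sends local generators into the subsheaf $N_X$. It therefore factors through a homomorphism $\varphi : M \to N_X$. This respects $\alpha$ and the maps from $\pi^\ast M_S$ because the $\varphi_i$ do. The lift $(N,\varphi)$ dominates both given lifts, by way of the two projections.
\end{proof}

\section{Domains that satisfy the criterion}
\label{sec:domains}

\begin{lemma} \label{lem:domains}
An integral morphism $X \to S$ satisfies~$(\ast)$ if its relative characteristic monoid is trivial or if it is logarithmically smooth.
\end{lemma}

\begin{proof}
We may assume that $\ul S = \Spec k$. In the first case, \eqref{eqn:kato} with $b_2$ a unit shows that every germ of $M_X$ is a unit times an element $p \in P$. If the germ maps to zero, then $p$ is a nonunit.

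In the second case, choose a splitting $P = k^\ast \times P_0$, which exists because $k^\ast$ is divisible, and put $P_0^+ = P_0 \smallsetminus \{1\}$. By Kato's criterion \cite[(3.5)]{Kato}, the morphism locally has a chart $P_0 \to Q$ for which $\ul X$ is \'etale over $\Spec k[Q]/(P_0^+)$. Up to a unit, a germ at $x$ comes from some $q \in Q$. Suppose that it maps to zero. The annihilator of $q$ in $k[Q]/(P_0^+)$ is spanned by monomials, and by flatness it generates the unit ideal of $\cO_{X,x}$. So $qq' \in P_0^+Q$ for some $q' \in Q$ that is a unit at $x$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{A counterexample: the punctured line}
\label{sec:example}

It remains to see how far $(\ast)$ can be relaxed. Let $\ul S = \Spec k$, and let $X$ be reduced, and proper and integral over $S$. Let $I \subset M_X$ be the ideal generated by the nonunits of $P$. Condition~$(\ast)$ says that $I$ contains every sheaf of ideals $J \subset M_X$ with $\alpha(J) = 0$. Call $J$ \emph{coherent} if it is locally generated by finitely many sections, and consider the weaker condition:
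\begin{itemize}
\item[$(\ast\ast)$] $I$ contains every coherent ideal $J \subset M_X$ with $\alpha(J) = 0$.
\end{itemize}

\begin{theorem} \label{thm:sharp}
If $(\ast\ast)$ fails, then for some $Y$ and $f$ the space $\ul H$ has infinitely many $k$-points of the same type. If $(\ast\ast)$ holds, then so does the conclusion of Theorem~\ref{thm:common}. Hence Theorem~\ref{thm:main} remains true if the geometric fibers satisfy $(\ast\ast)$ in place of~$(\ast)$.
\end{theorem}

\begin{proof}
Suppose that $J$ violates $(\ast\ast)$. Form the Rees monoid
\begin{equation*}
M = \coprod_{d \geq 0} J^d \tau^d \subset M_X \times \tau^{\mathbf N}, \qquad \alpha(b\tau^d) = \alpha(b),
\end{equation*}
where $J^0 = M_X$. Since $\alpha$ vanishes in positive degrees, this is a logarithmic structure. It is fine: locally $J$ is generated by an ideal $J_0$ in a fine chart of $M_X$, and then $\coprod J_0^d\tau^d$ is a fine chart of $M$. Take $Y = (\ul X,M)$ and let $f$ be the identity. For $c \in k^\ast$, the formula
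\begin{equation*}
\varphi_c(b\tau^d) = c^d b
\end{equation*}
respects $\alpha$, again because $\alpha(J) = 0$. It defines a lift $(P,\varphi_c)$ whose type does not depend on~$c$.

Choose a germ $b$ of $J$ that is not in $I$. Let $(N,\varphi)$ be any lift, and write $\varphi(b\tau) = b'n$. If $g : N \to P$ carries $\varphi$ to $\varphi_c$, then $cb = b'g(n)$. As $b \notin I$, the element $g(n)$ is a unit, so it equals $\alpha(n)$. The equation $cb = b'\alpha(n)$ now determines $c$ from $(N,\varphi)$ alone. By~\eqref{eqn:same}, different values of $c$ give different points of $\ul H$.

Suppose next that $(\ast\ast)$ holds, and return to Section~\ref{sec:common}. Ideals of $M_X$ correspond to ideals of $\ol M_X$, so they are the same over $A$ as over $k$. Let $J$ be generated by $I$ and the germs $b$ that occur in unbalanced factorizations. The proof of Lemma~\ref{lem:balanced} shows that $\alpha(J)$ vanishes on $X_0$, and it uses $(\ast)$ only to conclude that $J \subset I$. So it is enough to show that $J$ is coherent.

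Work on a neighborhood where $M$ is generated by the units and finitely many sections $m_j$ with factorizations $(b_j,n_{1j},n_{2j})$. These exist by the first paragraph of that proof. We claim that $J$ is generated there by $I$ and the $b_j$ whose factorizations are unbalanced. Let $(b,n_1,n_2)$ be an unbalanced factorization of a germ $v\prod m_j^{a_j}$, with $v$ a unit and $b \notin I$. The germs $b$ and $v \prod b_j^{a_j}$ have the same image in $C$. Since $b \notin I$, \eqref{eqn:kato} gives $v\prod b_j^{a_j} = bp$ with $p \in P$. Cancelling $b$ yields $n_i = p \prod_j n_{ij}^{a_j}$. Because $\alpha(n_1) \neq \alpha(n_2)$, the element $p$ is a unit, and some $j$ with $a_j > 0$ has an unbalanced factorization. This $b_j$ divides $b$, which proves the claim.
\end{proof}

\begin{example} \label{ex:punctured}
Let $S$ be the standard logarithmic point, with generator $t$, and let $\ul X = \mathbf P^1$ with coordinate $z$. Away from $0$, put $M_X = \pi^\ast M_S$. Away from $\infty$, give $M_X$ the chart freely generated by $z$ and $w$, where
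\begin{equation*}
\alpha(z) = z, \qquad \alpha(w) = 0, \qquad t = zw .
\end{equation*}
This is one component of a nodal logarithmic curve, with the restricted logarithmic structure. It is a punctured curve in the sense of~\cite{ACGS}. It is reduced, proper and integral over $S$, and its relative characteristic monoid vanishes away from $0$. So it meets every hypothesis of \cite[Theorem~2.2]{Wise}.

Let $J$ be generated by $w$ away from $\infty$ and by $t$ away from $0$. This ideal is coherent and $\alpha(J) = 0$, but $t$ does not divide $w$ at $0$. Thus $(\ast\ast)$ fails. Explicitly, near $0$ the target is obtained by freely adjoining to $M_X$ a generator $m = w\tau$ with $\alpha(m) = 0$. The maps $m \mapsto cw$, for $c \in k^\ast$, give distinct points of $\ul H$ of a single type.

The step of~\cite{Wise} that fails is in the proof of Lemma~7.1 there, where the sheaf called $\ol R$ is identified with $\ol M$ on the open set on which $X/S$ is strict. In this example $\ol R$ must contain the class of $m/w$ on a neighborhood of $0$, and that class lies in $\ol M$ at no point.
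\end{example}

\begin{thebibliography}{ACMW17}

\bibitem[AC14]{AC}
D.~Abramovich and Q.~Chen, \emph{Stable logarithmic maps to Deligne--Faltings pairs II}, Asian J. Math. \textbf{18} (2014), 465--488.

\bibitem[ACGS20]{ACGS}
D.~Abramovich, Q.~Chen, M.~Gross, and B.~Siebert, \emph{Punctured logarithmic maps}, arXiv:2009.07720.

\bibitem[ACMW17]{ACMW}
D.~Abramovich, Q.~Chen, S.~Marcus, and J.~Wise, \emph{Boundedness of the space of stable logarithmic maps}, J. Eur. Math. Soc. \textbf{19} (2017), 2783--2809.

\bibitem[CK26]{CK}
A.~Cela and S.~Koyama, \emph{Genus one correspondence between tropical and algebraic curves}, arXiv:2607.06426.

\bibitem[Che14]{Chen}
Q.~Chen, \emph{Stable logarithmic maps to Deligne--Faltings pairs I}, Ann. of Math. (2) \textbf{180} (2014), 455--521.

\bibitem[GS13]{GS}
M.~Gross and B.~Siebert, \emph{Logarithmic Gromov--Witten invariants}, J. Amer. Math. Soc. \textbf{26} (2013), 451--510.

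\bibitem[Kat89]{Kato}
K.~Kato, \emph{Logarithmic structures of Fontaine--Illusie}, Algebraic analysis, geometry, and number theory, Johns Hopkins Univ. Press, 1989, pp.~191--224.

\bibitem[SGA4]{SGA4}
M.~Artin, A.~Grothendieck, and J.-L.~Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas}, Lecture Notes in Math. 269, 270, 305, Springer, 1972--1973.

\bibitem[Wis16a]{minimal}
J.~Wise, \emph{Moduli of morphisms of logarithmic schemes}, Algebra Number Theory \textbf{10} (2016), 695--735.

\bibitem[Wis16b]{Wise}
J.~Wise, \emph{Uniqueness of minimal morphisms of logarithmic schemes}, arXiv:1601.02968; published in Algebr. Geom. \textbf{6} (2019).

\end{thebibliography}

\end{document}
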